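# Creepers of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterson classified the families of discriminants $ax^{2n}+bx^n+c$ whose continued fraction period grows linearly in $n$. He assumed that $a$ is a square, that $c$ is a square, and that a fixed power of $x$ occurs as a norm in the principal cycle. We show that the first assumption alone suffices, and that it can be replaced by the existence of any non-ambiguous element of bounded norm. We extend the classification to discriminants $f(x^n)$ with $f$ of any degree. We also disprove a conjecture of Kaplansky and construct infinitely many quartic families with linear period.

## 1. Introduction

Fix an integer $x\ge2$ and a nonsquare polynomial $f\in\mathbb Q[X]$ of degree $2d\ge 2$ with leading coefficient $a>0$. Odd degrees reduce to this case by using $f(X^2)$ and $f(xX^2)$.

Put $D_n=f(x^n)$. We consider only those $n$ for which $D_n$ is a positive nonsquare integer congruent to $0$ or $1$ modulo $4$. Write
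$$K_n=\mathbb Q(\sqrt{D_n}),\qquad \omega_n=(D_n+\sqrt{D_n})/2,\qquad \mathcal O_n=\mathbb Z[\omega_n].$$
Let $\ell_n$ be the period length of the continued fraction of $\omega_n$. Let $\varepsilon_n>1$ be the fundamental unit of $\mathcal O_n$, and $R_n=\log\varepsilon_n$. Conjugation is written $z\mapsto z'$. A *creeper* is a family with $\ell_n$ linear in $n$ and $R_n\asymp n^2$.

For $r\ge1$ we consider the following hypothesis on a set of values of $n$.

> **(H$_r$)** There are nonzero $\gamma_1,\dots,\gamma_r\in\mathcal O_n$, with norms bounded independently of $n$, such that the fractional ideals $(\gamma_j/\gamma_j')$ of $K_n$ are multiplicatively independent.

For example, (H$_1$) holds if the principal cycle contains a bounded norm that does not divide $D_n$.

### Known results

Schinzel [S] determined the polynomial families with bounded period.

The best classification of creepers that I know is the main theorem of Patterson's thesis [P], published with van der Poorten and Williams [PPW]. It treats $f=aX^2+bX+c$ under three assumptions:

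1. $a$ is a square;
2. $c$ is a square;
3. the principal cycle contains a norm $x^g$ with $g$ fixed.

It concludes that a family with linear period is, up to a square factor and a shift of $n$,
$$\bigl(qrx^n+(mz^2x^k-ly^2)/q\bigr)^2+4rly^2x^n, \tag{1}$$
subject to explicit divisibility conditions. Conversely, such families have linear period on an infinite set of $n$. The thesis leaves open the removal of these assumptions. In higher degree it gives only examples.

Yamamoto's argument [Y], in the form given in [P], shows that independent principal ideals as in (H$_r$) force $R_n\gg n^{r+1}$ and $\ell_n\gg n^r$.

The Subspace Theorem has been applied to periods in exponential families in [CZ, BL, Sc, KSS]. Those results separate bounded from unbounded periods. They do not separate linear from superlinear growth.

### New results

Call $f$ *Pellian* if $T^2-fW^2=4$ has a solution $T,W\in\mathbb Q[X]$ with $W\neq0$. This forces the leading coefficient of $f$ to be a square. Put $f^*(X)=X^{2d}f(1/X)$.

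Call $c\in\mathbb Q^\times$ *balanced* if $v_p(c)/v_p(x)$ has the same value for all primes $p\mid x$. This value is the *slope* of $c$.

**Definition.** An index $n$ is *admissible* if the following hold.

- **(A1)** $f(0)\ne0$, and both $f$ and $f^*$ are Pellian, with solutions $(T,W)$ and $(T_*,W_*)$.
- **(A2)** The rational number $\lambda=\frac12\bigl(T(0)+W(0)\sqrt{f(0)}\bigr)$ is balanced with nonzero slope, and the leading coefficient of $T_*$ is balanced.
- **(A3)** $T(x^n)$ and $T_*(x^{-n})$ lie in $\mathbb Z[1/x]$.

Lemma 6 shows that the choice of solutions does not matter.

**Theorem 1.**

(a) *The sufficiently large admissible $n$ form a possibly empty union of residue classes. For a suitable modulus, on each of these classes and for large $n$,*
$$\ell_n=c_1n+c_0,\qquad R_n\sim c_2n^2,$$
*with constants $c_0\in\mathbb Q$ and $c_1,c_2>0$. Hypothesis (H$_1$) holds on these $n$. If $\gcd(x,D_n)=1$, the principal cycle contains a fixed norm $x^g>1$.*

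(b) *On any infinite set of inadmissible $n$ on which (H$_1$) holds, $\ell_n/n\to\infty$.*

(c) *On any infinite set on which (H$_r$) holds with $r\ge2$, we have $\ell_n/n^r\to\infty$.*

Thus Yamamoto's lower bound $\ell_n\gg n^r$ is attained exactly when $r=1$ and $n$ is admissible. For Pellian $f$, no auxiliary hypothesis is needed.

**Corollary 2.** *Let $f$ be Pellian, with solution $(T,W)$. Then $\ell_n$ is bounded on the set where $T(x^n)\in\mathbb Z$. It is eventually linear on residue classes on the admissible set. On the remaining set, $\ell_n/n\to\infty$.*

The next statement strengthens the main theorem of [P, PPW]. Assuming that $x$ is not a perfect power loses nothing, since $n$ may be restricted to multiples of a fixed integer.

**Corollary 3.** *Let $f=aX^2+bX+c$, let $x$ not be a perfect power, and let $I$ be an infinite set of indices. Assume that $a$ is a square **or** that (H$_1$) holds on $I$. Then $\ell_n\to\infty$ and $\ell_n=O(n)$ on $I$ if and only if*
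$$f(X)=t^2\bigl[(Ax^{j}X+Mx^k+L)^2-4LMx^k\bigr],$$
*where:*

- *$t\in\mathbb Q^\times$, $j\in\mathbb Z$ and $k\ge1$;*
- *$A>0$, $L\neq0$, $M\ne0$ and $x$ are pairwise coprime integers;*
- *$A\mid(Mx^k-L)^2$;*
- *$LM\mid(Ax^{n+j}+Mx^k+L)^2$ for all large $n\in I$.*

Writing $A=q^2r$, $M=mz^2$ and $L=ly^2$ recovers (1). In particular, $c$ is a square as a conclusion.

Kaplansky conjectured that if $ax^{2n}+bx^n+c$ is a creeper, then so is $ax^{2n}-bx^n+c$ (see [P, Chapter 2]). This is false.

**Corollary 4.** *For $D_n=7^{2n}-8\cdot7^n+100$, all large $n$ are admissible. For $D_n=7^{2n}+8\cdot 7^n+100$, we have $\ell_n/n\to\infty$.*

Patterson asked whether two of his quartic creepers are isolated examples. They are the cases $k=1,2$, $\delta=1$ of the following family. Here $F_k$ is the $k$th Fibonacci number.

**Proposition 5.** *Let $k\ge1$ with $3\nmid k$. Put $(b,g,x,h)=(F_k,F_{k+1},F_{k+2},F_{k+3})$, $e=(-1)^k$, and*
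$$f_k(X)=\bigl(x^3bX^2-(xgh+be)X+gh\bigr)^2+4beghX .$$
*Let $\delta=\pm1$. Every large $n$ with $\delta x^{n+1}\equiv1\pmod b$ and $\delta x^{n+1}\equiv-1\pmod{gh}$ is admissible for $f_k(\delta X)$. These congruences hold when $\delta=e$ and $n\equiv1\pmod4$.*

Patterson also asked for *jeepers*, families with $\ell_n\asymp n^2$ and $R_n\asymp n^3$, and sought them among families with two independent ideals of bounded norm. Theorem 1(c) shows that no such family is a jeeper.

**What remains open.** Kaplansky also conjectured that $a$ and $c$ are squares for every quadratic creeper. Corollary 3 proves this under (H$_1$), and shows that the assertion about $a$ implies the one about $c$. I do not prove the assertion about $a$ without any hypothesis. For instance, nothing here excludes $\ell_n=O(n)$ for $2\cdot4^n+1$. Parts (b) and (c) are ineffective.

## 2. Tools

Implied constants never depend on $n$. We write $\|t\|$ for the distance from $t$ to $\mathbb Z$.

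### 2.1 Continued fractions

A *minimum* of a lattice $\Lambda\subset K_n$ is a positive $\mu\in\Lambda$ such that no nonzero $z\in\Lambda$ has $|z|<\mu$ and $|z'|<|\mu'|$. An element of an order is *primitive* if no integer greater than $1$ divides it in that order. We use these standard facts [JW].

**(C1)** The complete quotients in the period are $\theta_h=(P_h+\sqrt{D_n})/(2Q_h)$, $h\in\mathbb Z/\ell_n\mathbb Z$, with positive integers $P_h,Q_h$. The $Q_h$ are the norms in the principal cycle. We have
$$\theta_h=[a_h;a_{h+1},\dots],\qquad -\theta_h'=[0;a_{h-1},a_{h-2},\dots].$$
Also $1<\theta_h<\sqrt{D_n}$ and $\varepsilon_n=\prod_h\theta_h$. In particular $R_n\ll n\ell_n$.

**(C2)** If $\alpha\in\mathcal O_n$ is primitive and $|\operatorname{Nm}\alpha|<\frac12\sqrt{D_n}$, then for some $h$ we have $Q_h=|\operatorname{Nm}\alpha|$ and $\alpha^{-1}\mathcal O_n=\mathbb Z+\mathbb Z\theta_h$.

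**(C3)** The lattice $\mathcal O_n$ has exactly $j\ell_n$ minima in $[1,\varepsilon_n^j)$. Exactly $j$ of them have norm $\pm1$.

### 2.2 Ridout's theorem

We use Ridout's theorem [R] in the form of the two-variable $p$-adic Subspace Theorem [B].

> Let $S$ be a finite set of places of $\mathbb Q$ containing $\infty$. For $v\in S$, let $A_v,B_v$ be independent binary linear forms whose coefficients lie in $\mathbb Q_v$ and are algebraic over $\mathbb Q$. For $c>0$, the nonzero $z\in\mathbb Z^2$ with $\prod_{v\in S}|A_v(z)B_v(z)|_v\le\max(|z_1|,|z_2|)^{-c}$ lie on finitely many lines through $0$.

So if nonzero integer vectors $z(n)$ have size $e^{O(n)}$ and the product is exponentially small in $n$, infinitely many of them lie on one line.

### 2.3 Functions on the curve $y^2=f(X)$

In this subsection assume that $a$ is a square and $f(0)=C^2$ with $C\in\mathbb Q_{>0}$. Let
$$\mathcal A=\mathbb Q[X,X^{-1},y]/(y^2-f),\qquad U=\{u\in\mathcal A:uu'=1\},$$
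where $y'=-y$.

The expansion $y=\sqrt a\,X^d+\cdots$ at infinity defines $\deg g$ for $0\neq g\in\mathcal A$. The expansion $y=C+\cdots$ at $0$ defines the order $\operatorname{ord}g$ and the lowest coefficient $\operatorname{lc}g$.

Let $g[n]\in K_n$ be the value of $g$ at $(x^n,\sqrt{D_n})$. For $p\mid x$ and large $n$, let $\iota_p:K_n\to\mathbb Q_p$ be the embedding for which $\iota_p\sqrt{D_n}\to C$. For fixed $g\ne0$, convergence of the two expansions gives
$$|g[n]|\asymp x^{n\deg g},\qquad \iota_pg[n]=(\operatorname{lc}g)\,x^{n\operatorname{ord}g}(1+o(1))\ \text{ in }\mathbb Q_p. \tag{2}$$

Call $u\in U$ *good at $n$* if $\operatorname{lc}u$ is balanced and $\operatorname{Tr}u[n]\in\mathbb Z[1/x]$. The second condition says that $u[n]$ is a unit at every prime not dividing $x$. Write $\operatorname{sl}u$ for the slope of $\operatorname{lc}u$.

**Lemma 6.** *An index $n$ is admissible if and only if $U$ contains two multiplicatively independent elements good at $n$, and an element of order $0$ and nonzero slope. In that case every element of $U$ is good at $n$, and (A2), (A3) hold for every choice of solutions in (A1).*

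*Proof.* Let $u=(T+Wy)/2\in U$, with Laurent polynomials $T,W$. If $\deg u=\operatorname{ord}u=0$, then $T=u+u'$ is constant. Since $W^2f=T^2-4$ and $f$ is not a monomial, $u=\pm1$. Hence $(\deg,\operatorname{ord})$ embeds $U/\{\pm1\}$ in $\mathbb Z^2$.

The elements $u\neq\pm1$ of order $0$ are exactly the $(T+Wy)/2$ with $(T,W)$ as in (A1). They have $\operatorname{lc}u=\lambda$.

The elements $w\ne\pm1$ of degree $0$ are exactly those of the form
$$\tfrac12\bigl(T_*(1/X)+X^{-d}W_*(1/X)\,y\bigr).$$
For these, $\operatorname{lc}w$ is the leading coefficient of $T_*$ or its inverse.

So $n$ is admissible precisely when such $u,w$ exist, both are good, and $\operatorname{sl}u\neq0$. The good elements form a subgroup, and an element is good if a nonzero power of it is good. Hence two independent good elements make all of $U$ good. Finally, the elements of order $0$ form a group of rank at most one, so the condition $\operatorname{sl}u\ne0$ does not depend on $u$. ∎

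For real $\sigma,\rho$ and $0\ne g\in\mathcal A$, put
$$s(g)=\max(\deg g-\sigma,\ \deg g'+\sigma),\qquad t(g)=\min(\operatorname{ord}g-\rho,\ \operatorname{ord}g'+\rho),$$
and $\Phi(g)=s(g)-t(g)$. The next lemma is a weighted form of the Birkhoff–Grothendieck splitting of vector bundles on $\mathbb P^1$.

**Lemma 7.** *For every bounded set of $(\sigma,\rho)$ there is a finite list of pairs $(g_1,g_2)$ in $\mathcal A$, with $g_1g_2'\ne g_1'g_2$, such that at each point of the set some pair satisfies $\Phi(g_1)+\Phi(g_2)=d$.*

*Proof.* For any pair with $g_1g_2'\neq g_1'g_2$, we have $g_1g_2'-g_1'g_2=hy$ with $h$ a nonzero Laurent polynomial. Therefore
$$\Phi(g_1)+\Phi(g_2)\ge\deg h+d-\operatorname{ord}h\ge d .$$
The left side is affine on each closed square of the grid $\frac12\mathbb Z\times\frac12\mathbb Z$. If it equals $d$ at the centre of a square, it equals $d$ on the whole square. So it suffices to find one pair for given $\sigma,\rho\in\frac14+\frac12\mathbb Z$. Then $s(g),t(g)\in\frac14+\frac12\mathbb Z$ for all $g$.

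For $s,t\in\frac14+\frac12\mathbb Z$, let $V(s,t)$ be the vector space consisting of $0$ and the $g$ with $s(g)\le s$ and $t(g)\ge t$. Take $m$ large. Consider $g=P+Qy$, where $P$ has exponents in $[-m,m]$ and $Q$ has exponents in $[-m,m-d]$. There are $4m+2-d$ coefficients. Membership in $V(s,t)$ imposes at most
$$4m-\lfloor s+\sigma\rfloor-\lfloor s-\sigma\rfloor+\lceil t+\rho\rceil+\lceil t-\rho\rceil=4m-2(s-t)+1$$
linear conditions. Hence
$$\dim V(s,t)\ge2(s-t)+1-d .$$

We have $2\Phi(g)\ge\deg(gg')-\operatorname{ord}(gg')\geq 0$. Choose $g_1$ minimizing $\Phi$. The dimension bound gives $\Phi(g_1)\le(d-1)/2$, so $k=d-2\Phi(g_1)$ is a positive integer.

For a Laurent polynomial $h$ we have $\Phi(hg)=\Phi(g)+\deg h-\operatorname{ord}h$. By minimality, the two coordinates of $g_1$ are coprime Laurent polynomials. Every $\mathbb Q(X)$-multiple of $g_1$ in $\mathcal A$ is therefore $hg_1$ with $h$ a Laurent polynomial.

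The space $V\bigl(s(g_1)+k+\frac12,\ t(g_1)+\frac12\bigr)$ has dimension at least $k+1$. The multiples of $g_1$ in it are spanned by $Xg_1,\dots,X^kg_1$. So it contains a $g_2$ that is not a multiple of $g_1$, and $\Phi(g_2)\le\Phi(g_1)+k=d-\Phi(g_1)$. ∎

## 3. Proof of Theorem 1(b) and (c)

### 3.1 Many large partial quotients

This subsection is Yamamoto's argument, with the conductor taken into account. Suppose (H$_r$) holds on an infinite set $I$. Put $\psi_j=\gamma_j/\gamma_j'$ and $\psi^{\mathbf i}=\prod_j\psi_j^{i_j}$ for $\mathbf i\in\mathbb Z^r$. Fix a positive integer $N$ divisible by $\prod_j\operatorname{Nm}\gamma_j$ for all $n\in I$.

For each prime $p$, choose a prime $\mathfrak p$ of $K_n$ above it and put $L_p(\mathbf i)=v_{\mathfrak p}(\psi^{\mathbf i})$. This linear form has bounded coefficients. It vanishes unless $p$ splits and divides $N$. After partitioning $I$ into finitely many sets, we may assume that the forms $L_p$ do not depend on $n$.

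By independence,
$$\nu(\mathbf z)=\sum_p|L_p(\mathbf z)|\log_xp$$
is a norm on $\mathbb R^r$. Put $M_{\mathbf i}=\prod_pp^{|L_p(\mathbf i)|}=x^{\nu(\mathbf i)}$. Then $M_{\mathbf i}\psi^{\mathbf i}$ is a primitive element of the maximal order. We claim that
$$NM_{\mathbf i}\psi^{\mathbf i}\in\mathcal O_n,\qquad\text{and}\qquad v_p(D_n)\le2v_p(N)\ \text{ if }L_p\ne0. \tag{3}$$

We check this at each prime $p$.

- If $L_p=0$, all powers of $\psi_j$ lie in $\mathbb Z_{(p)}+\mathbb Z_{(p)}\psi_j$, and $(\operatorname{Nm}\gamma_j)\psi_j=\gamma_j^2\in\mathcal O_n$. This gives the inclusion at $p$.
- If $L_p\ne0$, then $v_{\mathfrak p}(\psi_j-\psi_j')<0$ for some $j$, while $N(\psi_j-\psi'_j)\in\mathbb Z\sqrt{D_n}$. This gives the bound on $v_p(D_n)$. The $p$-part of the conductor then divides $N$, which gives the inclusion at $p$.

Let $c_{\mathbf i}$ be the least positive integer with $\alpha_{\mathbf i}=c_{\mathbf i}M_{\mathbf i}\psi^{\mathbf i}\in\mathcal O_n$. Then $c_{\mathbf i}\mid N$, and $\alpha_{\mathbf i}$ is primitive of norm $c_{\mathbf i}^2M_{\mathbf i}^2$.

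Let $\Omega\subset\mathbb R^r$ be an open ball whose closure lies in $\{2\nu<d\}$. For large $n$, (C2) assigns a position $h$ in the period to each $\mathbf i\in n\Omega\cap\mathbb Z^r$. Call these positions *marked*.

The marked positions are distinct, because $h$ determines $\alpha_{\mathbf i}$ up to a unit and hence determines the ideal $(\psi^{2\mathbf i})$. At a marked position,
$$a_h>\sqrt{D_n}/Q_h-2\ge e^{cn}$$
for some fixed $c>0$. There are $\gg n^r$ marked positions, so
$$\ell_n\gg n^r,\qquad R_n\gg n^{r+1}. \tag{4}$$

For the rest of Section 3, assume also that $\ell_n=O(n^r)$ on $I$. We show that $r=1$ and that $I$ contains an admissible index. This proves (b) and (c).

### 3.2 Simultaneous approximation

The idea of stopping at the first exponentially large partial quotient is used by Corvaja and Zannier [CZ]. We apply it in both directions from a well-chosen marked position.

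**Lemma 8.** *Let $\Omega$ be as above. Every infinite subset of $I$ has an infinite subset on which the following holds for some fixed $\epsilon>0$. There are $\mathbf i\in n\Omega\cap\mathbb Z^r$, a complete quotient $\theta=(P+\sqrt{D_n})/(2Q)$ and a positive integer $q=e^{o(n)}$ with*
$$Q=c_{\mathbf i}^2M_{\mathbf i}^2,\qquad \alpha_{\mathbf i}\theta\in\mathcal O_n,\qquad \|q\theta\|\le e^{-\epsilon n},\qquad\|q\theta'\|\le e^{-\epsilon n}.$$

*Proof.* For each marked position, add the distances to the preceding and following marked positions. These sums total $2\ell_n=O(n^r)$, and there are $\gg n^r$ of them. So some marked position $h$ has both distances at most a constant $J$. Put $\theta=\theta_h$.

Pass to a subsequence on which $n^{-1}\log a_{h+j}$ converges for every $|j|\le J$. Some $j\in[1,J]$ gives a positive limit; take the least such $j$. The denominator $q_+$ of $[a_h;\dots,a_{h+j-1}]$ is $e^{o(n)}$, and $\|q_+\theta\|\le1/a_{h+j}$ is exponentially small.

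The expansion of $-\theta'$ in (C1) gives $q_-$ in the same way. Take $q=q_+q_-$. ∎

Below, $\epsilon$ may decrease from line to line.

### 3.3 The leading coefficient, and $r=1$

Apply Lemma 8 to a ball $\Omega$ whose closure lies in the shell $\{d-1<2\nu<d\}$. We have $\theta-\theta'=\sqrt{D_n}/Q$ and $\sqrt{D_n}=\sqrt a\,x^{dn}+O(x^{(d-1)n})$. Therefore
$$\bigl\|q\sqrt a\,x^{dn}/M_{\mathbf i}^2\bigr\|\le e^{-\epsilon n}.$$
Write $x^{dn}/M_{\mathbf i}^2=G/H$ in lowest terms, so $G\ge H$. For some integer $m$,
$$|\sqrt a\,qG-mH|\le He^{-\epsilon n}.$$

Apply Ridout's theorem to $z=(qG,mH)$. Use the forms $z_1,\ \sqrt a\,z_1-z_2$ at $\infty$, and $z_1,z_2$ at the primes dividing $xN$. The product is at most
$$qG\cdot He^{-\epsilon n}\cdot(GH)^{-1}=qe^{-\epsilon n}.$$
Hence $mH/(qG)$ is constant on a subsequence. It tends to $\sqrt a$, so it equals $\sqrt a$. Thus **$a$ is a square**.

Since $\gcd(G,H)=1$, the integer $H$ divides a fixed multiple of $q$. So $H=e^{o(n)}$, and
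$$2|L_p(\mathbf i)|\le dn\,v_p(x)+o(n)\quad\text{for every }p.$$
Therefore the closure of $\Omega$ contains a point $\mathbf z$ with $2|L_p(\mathbf z)|\le d\,v_p(x)$ for all $p$.

The ball was arbitrary, so such points are dense in the shell. By continuity the inequalities hold whenever $2\nu(\mathbf z)=d$. Multiply them by $\log_xp$ and sum over $p$. Both sides sum to $d$, so every inequality is an equality. By homogeneity,
$$|L_p(\mathbf z)|=v_p(x)\,\nu(\mathbf z)\qquad\text{for all }p\text{ and }\mathbf z. \tag{5}$$
For $p\mid x$, the linear form $L_p$ therefore has trivial kernel. Thus **$r=1$**.

### 3.4 The constant coefficient

Write $\psi=\psi_1$ and $\kappa=\nu(1)>0$. By (5), $\psi$ is a unit away from $x$, and $M_i=x^{\kappa|i|}$. For $p\mid x$ there is an embedding $\iota_p:K_n\to\mathbb Q_p$ with
$$v_p(\iota_p\psi)=\kappa v_p(x).$$

By (3), $v_p(D_n)$ is bounded for $p\mid x$. Since $D_n\to f(0)$ in $\mathbb Q_p$, we get $f(0)\ne0$. On a subsequence, $\iota_p\sqrt{D_n}\to\xi_p\in\mathbb Z_p$, where $\xi_p^2=f(0)$. Then $|\iota_p\sqrt{D_n}-\xi_p|_p\ll|x^n|_p$.

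Apply Lemma 8 with $\Omega=\{z:\frac14<2\kappa z<\frac12\}$. We have $\alpha_i'\theta'\in\mathcal O_n$, and $v_p(\iota_p\alpha_i')=v_p(c_i)$ is bounded. Hence $|\iota_p\theta'|_p\ll1$. Since $|x^n|_p\ll|Q|_p$, this gives
$$|P-\xi_p|_p\ll|Q|_p\qquad(p\mid x).$$

Because $\theta+\theta'=P/Q$, there is an integer $m\equiv qP\pmod Q$ with $|m|\le2Qe^{-\epsilon n}$. It satisfies $|m-q\xi_p|_p\ll|Q|_p$.

Apply Ridout's theorem to $z=(q,m)$. Use the forms $z_1,z_2$ at $\infty$, and $z_1,\ z_2-\xi_pz_1$ at each $p\mid x$. The product is
$$\ll qQe^{-\epsilon n}\prod_{p\mid x}|Q|_p\ll qe^{-\epsilon n}.$$
So $m/q$ equals a rational constant $C$ on a subsequence. Since $|C-\xi_p|_p\ll q|Q|_p\to0$, we have $\xi_p=C$ for every $p\mid x$. Thus **$f(0)=C^2$ is a square**.

Replacing $\gamma_1$ by $\gamma_1'$ if necessary, we may assume $C>0$. The embeddings $\iota_p$ are then those of §2.3.

### 3.5 Two units in the function field

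Send $\phi=\psi^i\varepsilon_n^{2j}$ to
$$(\sigma,\rho)=\bigl(n^{-1}\log_x|\phi|,\ \kappa i/n\bigr)\in\mathbb R^2 .$$
The image is a lattice of covolume $2\kappa R_n/(n^2\log x)$. This is bounded, by (C1) and $\ell_n=O(n)$.

If $(i,j)\ne(0,0)$, then $NM_i\phi$ is an irrational element of $\mathcal O_n$. Hence
$$\sqrt{D_n}\le NM_i|\phi-\phi'|\le2Nx^{n(|\sigma|+|\rho|)} .$$
So the nonzero lattice vectors are bounded away from $0$. A reduced basis of the lattice therefore has bounded length.

Let $\phi$ correspond to one of the two basis vectors. We argue as in Runge's method. By Lemma 7, on a subsequence there is a fixed nonzero $g\in\mathcal A$ with $\Phi(g)\le d/2$ at $(\sigma,\rho)$. Put
$$\Delta=\bigl(g[n]\phi'-g[n]'\phi\bigr)/\sqrt{D_n}\in\mathbb Q .$$
By (3), a fixed nonzero multiple of $\Delta$ lies in $\mathbb Z[1/x]$. By (2),
$$|\Delta|\ll x^{n(s(g)-d)},\qquad\prod_{p\mid x}|\Delta|_p\ll x^{-nt(g)} .$$
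The product of $|\Delta|_v$ over all places is thus $O(x^{-nd/2})$. By the product formula, $\Delta=0$ for large $n$. Hence $\phi^2=\phi/\phi'=u[n]$, where $u=g/g'$.

We show that $u\in U$. Write $u=r_0+r_1y$ with $r_0,r_1\in\mathbb Q(X)$. By (3), $2Nr_j(x^n)\in\mathbb Z[1/x]$ for infinitely many $n$. Write $r_j=X^mA/B$, with $A,B\in\mathbb Z[X]$ coprime and $B(0)\ne0$. Both $\gcd(A(x^n),B(x^n))$ and the valuations $v_p(B(x^n))$ for $p\mid x$ are bounded. So $B(x^n)$ is bounded on an infinite set, and $B$ is constant. Thus $u\in\mathcal A$, and clearly $uu'=1$.

Doing this for both basis vectors gives fixed $u_1,u_2\in U$ whose values generate $\langle\psi^2,\varepsilon_n^4\rangle$ for infinitely many $n$. They are independent, and their values are units away from $x$. The ratio $v_p(\iota_pu_j[n])/v_p(x)$ does not depend on $p\mid x$. By (2), both $u_j$ are good at $n$, and
$$v_p(\iota_pu[n])/v_p(x)=\operatorname{sl}u+n\operatorname{ord}u\qquad\text{for all }u\in\langle u_1,u_2\rangle .$$

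Suppose every element of order $0$ in $\langle u_1,u_2\rangle$ had slope $0$. Then $\operatorname{sl}=c\cdot\operatorname{ord}$ on this group, for a constant $c$. Taking $u$ with $u[n]=\psi^2$ gives $2\kappa=(n+c)\operatorname{ord}u$, which is impossible for large $n$.

By Lemma 6, $I$ contains admissible indices. This proves (b) and (c). ∎

## 4. Proof of Theorem 1(a)

We may assume (A1) and (A2). Condition (A3) is eventually periodic in $n$. So is the condition that $D_n$ is an integer congruent to $0$ or $1$ modulo $4$.

Also $D_n$ is not a square for large $n$. Indeed, if $P$ is the polynomial part of $\sqrt f$, then $\sqrt{D_n}-P(x^n)$ is nonzero and tends to $0$. So the large admissible $n$ form a union of residue classes. From now on $n$ is large and admissible.

### 4.1 An explicit unit

By Lemma 6 there are good $u,w\in U$ with
$$\operatorname{ord}u=0,\quad \deg u>0,\quad k:=\operatorname{sl}u\ne0,\qquad \deg w=0,\quad m:=\operatorname{ord}w>0 .$$
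Put $k_0=\operatorname{sl}w$ and $\psi=u[n]$. After replacing $u,w$ by fixed even powers, we may assume that $k,k_0\in\mathbb Z$, that $\psi>1$ and $w[n]>0$, and that for $p\mid x$,
$$\psi,\ w[n]\in\mathcal O_n[1/x]^\times,\qquad \iota_p\psi\in x^k(1+pC\mathbb Z_p),\qquad \iota_pw[n]\in x^{mn+k_0}(1+pC\mathbb Z_p).$$

The last two conditions can be arranged by (2). For the first, choose a fixed $N$ with $N\psi\in\mathcal O_n[1/x]$. The ring $\mathbb Z[1/x][\psi]/(N)$ has at most $N^2$ elements, so
$$\psi^{(N^2)!}\in1+N\mathbb Z[1/x][\psi]\subset\mathcal O_n[1/x].$$
The same argument applies to $w[n]$.

Since $|\iota_p\sqrt{D_n}|_p=|C|_p$, we obtain the following criterion for $z\in K_n$ and $i\in\mathbb Z$.

> **(∗)** $\psi^iz\in\mathcal O_n$ if and only if $z\in\mathcal O_n[1/x]$ and, for every $p\mid x$, the numbers $x^{ki}\iota_pz$ and $x^{-ki}\iota_pz'$ lie in $\mathbb Z_p$ and are congruent modulo $C\mathbb Z_p$.

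For $i=0$, this follows by writing $z$ in the basis $1,\omega_n$. The general case follows from the normalization of $\psi$.

Let $C_x=\prod_{p\mid x}p^{v_p(C)}$. By (∗), $\gamma=C_xx^{|k|}\psi$ is a primitive element of $\mathcal O_n$ of norm $C_x^2x^{2|k|}$. The quotient $\gamma/\gamma'=\psi^2$ is not a unit, so (H$_1$) holds. If $\gcd(x,D_n)=1$, then $C_x=1$, and $x^{2|k|}$ occurs in the principal cycle by (C2). By (4), $\ell_n\gg n$ and $R_n\gg n^2$.

Again by (∗),
$$\eta=\psi^{mn+k_0}\,w[n]^{-k}$$
lies in $\mathcal O_n$. It has norm $1$, and by (2),
$$\log\eta\sim m(\deg u)(\log x)\,n^2 .$$
Hence $\eta=\varepsilon_n^{j_n}$, where $j_n$ is a bounded positive integer.

### 4.2 The minima

**Lemma 9.** *The lattice $\mathcal O_n$ has $O(n)$ minima in $[1,\eta)$. There are a finite set $\mathcal H\subset\mathcal A$ and an integer $B$ such that each of these minima has the form*
$$\psi^i\bigl(x^{e_1}h_1[n]+x^{e_2}h_2[n]\bigr),\qquad h_1,h_2\in\mathcal H,\quad i,e_1,e_2\in\mathbb Z\cap[-Bn,Bn]. \tag{6}$$

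*Proof.* Write such a minimum as $\psi^i\beta$ with $1\le\beta<\psi$. Then $0\le i\ll n$, and $\beta$ is a minimum of $\Lambda=\psi^{-i}\mathcal O_n$. By Minkowski's theorem, $1\le|\beta\beta'|\le\sqrt{D_n}$.

Define $\sigma$ by $|\beta/\beta'|=x^{2n\sigma}$, and put $\rho=-ki/n$. Both are bounded. Since $\beta$ is a minimum, it is a shortest nonzero vector of $\Lambda$ for the norm
$$H(z)=\max\bigl(|z|x^{-n\sigma},\ |z'|x^{n\sigma}\bigr).$$

Take the pair $(g_1,g_2)$ given by Lemma 7 at $(\sigma,\rho)$. Put
$$e_j=-n\,t(g_j)=-\min\bigl(n\operatorname{ord}g_j+ki,\ n\operatorname{ord}g_j'-ki\bigr).$$
By (2) and (∗), there is a fixed integer $N_1\geq1$ such that $b_j=N_1x^{e_j}g_j[n]\in\Lambda$. Also $H(b_j)\ll x^{n\Phi(g_j)}$, so $H(b_1)H(b_2)\ll\sqrt{D_n}$.

The bracket $[z_1,z_2]=(z_1z_2'-z_1'z_2)/\sqrt{D_n}$ takes integer values on $\Lambda$. Its absolute value is at most $2H(z_1)H(z_2)/\sqrt{D_n}$. Since $H(\beta)\le H(b_j)$, the three brackets in
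$$[b_1,b_2]\,\beta=[\beta,b_2]\,b_1+[b_1,\beta]\,b_2$$
are bounded integers. The first is nonzero because $g_1g_2'\ne g_1'g_2$. This gives (6).

For each $i$ there are boundedly many choices of the pair and of the three brackets, and these determine $\beta$. So there are $O(n)$ minima. ∎

By (C3), we now have $\ell_n\asymp n$.

### 4.3 Exact linearity

Call a condition on integer variables *definable* if it is expressible in Presburger arithmetic, the first-order theory of $(\mathbb Z,+,<)$. We use the following counting theorem [W].

> If a definable condition on $(n,\mathbf m)$ has finitely many solutions $\mathbf m$ for each $n\geq 0$, then the number of solutions is eventually a polynomial in $n$ on each residue class to some modulus.

By a *power sum* we mean an expression $\Sigma=\sum_jc_jx^{E_j}$, with finitely many fixed $c_j\in\mathbb Q^\times$ and integer affine forms $E_j$ in the variables. For a fixed prime $p$ and integer $c$, the conditions $\Sigma>0$ and $v_p(\Sigma)\ge c$ are definable.

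To see this, note that for $p\nmid x$ the valuation condition is periodic in the exponents. For the sign condition, and for $p\mid x$, induct on the number of terms. If two exponents differ by at most a suitable constant, split into cases according to their difference and merge the two terms. Otherwise the term with the largest exponent determines the sign, and the term with the smallest exponent determines the valuation.

Enlarge $\mathcal H$ and $B$ so that $1$ and $\eta$ also have the form (6). Call $(i,e_1,e_2,h_1,h_2)$ a *label* of the number $\psi^iz$, where $z=x^{e_1}h_1[n]+x^{e_2}h_2[n]$. For fixed $h_1,h_2$, the coordinates of $z$ in either basis $1,\omega_n$ or $1,\sqrt{D_n}$ are power sums. The following are definable in terms of $n$ and the labels.

*Signs and norms.* The sign of $P+Q\sqrt{D_n}$ is determined by the signs of $P$, $Q$ and $P^2-Q^2D_n$. So the sign of $z$ is definable, as is the condition $\operatorname{Nm}z=\pm1$.

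*Membership in $\mathcal O_n$.* Use (∗). The condition $z\in\mathcal O_n[1/x]$ involves only finitely many primes. For $p\mid x$, truncate the expansions of $h_j,h_j'$ at $0$ at a fixed high order. Since $i,e_1,e_2=O(n)$, this changes $x^{ki}\iota_pz$ and $x^{-ki}\iota_pz'$ only by elements of $C\mathbb Z_p$, and it turns them into power sums.

*Comparison of absolute values of two labelled numbers, or of their conjugates.* If $z\ne0$, then $|z|,|z'|\le e^{O(n)}$, and $zz'$ is a nonzero rational with denominator $e^{O(n)}$. Hence $\log|z|$ and $\log|z'|$ are $O(n)$, while $\log\psi\gg n$. If the two exponents $i$ differ by more than a suitable constant, the sign of their difference decides the comparison. Otherwise absorb the bounded power of $u$ into the $h_j$ and use the definability of signs.

A labelled $\mu\in\mathcal O_n\cap[1,\eta)$ is a minimum if and only if no labelled $\tilde\mu\in\mathcal O_n\cap[1,\eta)$ has $\tilde\mu<\mu$ and $|\tilde\mu'|<|\mu'|$. Indeed, if $\mu$ is not a minimum, some minimum $\tilde\mu$ satisfies these inequalities. If $\tilde\mu\ge1$, it has a label by Lemma 9. If $\tilde\mu<1$, then $|\mu'|>|\tilde\mu'|>1$, so $\mu>1$ and we may use $1$ instead.

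Hence the set of lexicographically first labels of the minima in $[1,\eta)$ is definable. So is the subset corresponding to norm $\pm1$. By (C3), these sets have $j_n\ell_n$ and $j_n$ elements.

By the counting theorem, both numbers are eventually polynomial on residue classes. Since $j_n$ is bounded, it is eventually constant on each class. Since $\ell_n\asymp n$, the period is eventually linear on each class, with positive leading coefficient. Finally, $R_n=j_n^{-1}\log\eta$ gives the asymptotic formula for the regulator. ∎

## 5. The consequences

**Proof of Corollary 2.** Schinzel's theorem [S] gives bounded periods for $\sqrt{F(m)}$, $m\in\mathbb N$, whenever $T^2-FW^2=4$ with $F,T\in\mathbb Z[X]$ and $0\neq W\in\mathbb Q[X]$. Let $N$ be a common denominator for $f$ and $T$. Apply Schinzel's theorem to $f(NX+c)$ for the finitely many residues $c$ of those $x^n$ with $T(x^n)\in\mathbb Z$.

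On this set, $\sqrt{D_n}$ therefore has bounded period. So does $\omega_n$: up to an integer it is $\sqrt{D_n}/2$ or $(1+\sqrt{D_n})/2$, and a fixed rational Möbius transformation changes periods by a bounded factor [RS].

If $T(x^n)\notin\mathbb Z$, then $\psi=\frac12\bigl(T(x^n)+W(x^n)\sqrt{D_n}\bigr)$ has norm $1$ and is not an algebraic integer. A fixed integer multiple of $\psi$ lies in $\mathcal O_n$, so (H$_1$) holds. Now apply Theorem 1(a) and (b). ∎

**Proof of Corollary 3.** If $Z$ is a linear polynomial and $m\ne0$, then $Z^2-4m$ is Pellian with $T=Z^2/m-2$. So $f$ is Pellian when $a$ is a square. By Theorem 1 and Corollary 2, under either hypothesis the growth condition holds exactly when all large $n\in I$ are admissible. It remains to make admissibility explicit.

Condition (A1) says that $a$ and $c$ are nonzero squares. Choose a rational $t>0$ and coprime integers $M_1,L$ with
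$$t(M_1+L)=b/(2\sqrt a),\qquad t(M_1-L)=\sqrt c .$$
With $A_1=\sqrt a/t$, we get $f=t^2[(A_1X+M_1+L)^2-4LM_1]$. Here $LM_1\ne0$ because $f$ is not a square. Put $A_*=(M_1-L)^2/A_1$. We may take
$$T=\frac{(A_1X+M_1+L)^2}{LM_1}-2,\qquad T_*=\frac{(A_*X+M_1+L)^2}{LM_1}-2,\qquad\lambda=(M_1/L)^{\pm1}.$$

Slopes are integers because $x$ is not a perfect power. After possibly interchanging $L$ and $M_1$, condition (A2) says that $M_1=Mx^k$ and $A_1=Ax^j$. Here $k\ge1$, and $L$, $M$ and the rational number $A$ are prime to $x$.

Put $Z=A_1x^n$ and $Z_*=(M_1-L)^2/Z$. Condition (A3) says that
$$(Z+M_1+L)^2\quad\text{and}\quad(Z_*+M_1+L)^2\quad\text{lie in }LM\,\mathbb Z[1/x].$$
This forces $Z,Z_*\in\mathbb Z[1/x]$. So $A$ is an integer dividing $(M_1-L)^2$, and is therefore prime to $LM$. Given this, the first inclusion implies the second, because
$$Z(Z_*+M_1+L)=(M_1+L)(Z+M_1+L)-4LM_1 .$$
These are exactly the stated conditions. ∎

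**Proof of Corollary 4.** The first family is $(7^n-4)^2+84$. It satisfies Corollary 3 with $t=A=k=1$, $j=0$, $M=-1$ and $L=3$.

The second family is $(7^n+4)^2+84$, with $T=(X+4)^2/21+2$. Since $3\nmid7^n+4$, we have $T(7^n)\notin\mathbb Z[1/7]$ for every $n$. Apply Corollary 2. ∎

**Proof of Proposition 5.** The numbers $b,g,x,h$ are pairwise coprime, and
$$g=x-b,\qquad h=2x-b,\qquad e=x^2-3xb+b^2=gh-x^2 .$$
So $x^2\equiv e\pmod b$ and $x^2\equiv-e\pmod{gh}$. This proves the last assertion.

The following identities generalize those found for $x=3$ in [P]. Put
$$S=x^3bX^2-(xgh+be)X+gh,\qquad J_1=x^2bX-gh,\qquad J_2=xbX-g.$$
With $y^2=f_k$, define
$$\alpha_0=\tfrac12(S+y),\quad\alpha_1=\alpha_0-gh,\quad\alpha_2=\alpha_1+bghX,\quad\alpha_3=\alpha_2-hJ_2 .$$
Direct expansion shows that their norms are, respectively,
$$-beghX,\qquad-xghXJ_1,\qquad ghXJ_1J_2,\qquad-xbhXJ_2^2 ,$$
and that $\alpha_2+\alpha_1'=(xX+1)J_1$.

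It follows that $J_1$ divides $\alpha_1\alpha_2$ in $\mathbb Z[X,\alpha_0]$. Also $J_2^2$ divides
$$\alpha_2^2\alpha_3'=(\alpha_3+2hJ_2)\operatorname{Nm}\alpha_3+h^2J_2^2\alpha_3' .$$
The polynomials $J_1,J_2$ are primitive and not proportional. Hence
$$\beta=\frac{\alpha_1^2\alpha_2^2\alpha_3'}{J_1^2J_2^2}\in\mathbb Z[X,\alpha_0],\qquad\operatorname{Nm}\beta=-x^3bg^4h^5X^5 .$$
Put $\phi_j=\alpha_j/\alpha_j'$. Then $\phi_0$ and $w=\beta/\beta'=\phi_1^2\phi_2^2/\phi_3$ lie in $U$.

Specialize to $X=\delta x^n$. At primes not dividing $xbgh$, the values of $\alpha_0$ and $\beta$ are units. The assumed congruences give $bgh\mid S$, hence $bgh\mid D_n$. They also show that $J_1J_2$ is prime to $bgh$; note that $J_2\equiv-x\pmod h$. Therefore $\operatorname{Tr}\phi_j=2+D_n/\operatorname{Nm}\alpha_j$ is integral at the primes dividing $bgh$. So the values of $\phi_0$ and $w$ are units away from $x$.

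At $X=0$, $y=gh$, we have $\alpha_0=\alpha_3=gh$ and $\alpha_1'=\alpha_2'=-gh$. Up to rational factors prime to $x$, the lowest terms of $\phi_0,\phi_1,\phi_2,\phi_3$ are therefore
$$X^{-1},\qquad xX,\qquad X,\qquad (xX)^{-1},$$
and the lowest term of $w$ is $x^3X^5$. Thus $\phi_0$ and $w$ are good and independent, and $\phi_0^5w$ has order $0$ and slope $3$. Lemma 6, applied to $f_k(\delta X)$, completes the proof. ∎
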